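# On Non-intersecting Arithmetic Progressions with Small Common Divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Put $L(c,x)=\exp(c\sqrt{\log x\log\log x})$. Z.-W. Sun conjectured that among any $k\ge2$ non-intersecting arithmetic progressions there are two whose moduli have greatest common divisor at least $k$. We show that this is false for every sufficiently large $k$: there are non-intersecting progressions $a_1 \pmod{q_1},\dots,a_k\pmod{q_k}$ with
$$
\gcd(q_i,q_j)\ \le\ k-\frac{k}{L(1+o(1),k)}\qquad(i\ne j).
$$
Our moduli are $O(k)$, and for moduli of this size the constant $1$ is best possible.

## I. Introduction

Let $a_1\pmod{q_1},\dots,a_k\pmod{q_k}$ be arithmetic progressions, no two of which have an integer in common. By the Chinese Remainder Theorem, this means that $\gcd(q_i,q_j)\nmid a_i-a_j$ whenever $i\neq j$. For a positive integer $x$, call such a collection *$x$-admissible* if
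$$
\gcd(q_i,q_j)\le x\qquad\text{for all } i\ne j .
$$
The moduli may be repeated, and they may exceed $x$. Let $F(x)$ be the largest size of an $x$-admissible collection. Let $f(x)$ be the largest number of disjoint progressions with distinct moduli in $[2,x]$, and write
$$
L(c,x):=\exp\big(c\sqrt{\log x\log\log x}\big).
$$

The study of $f(x)$ goes back to Erdős and Stein. Erdős and Szemerédi [4] proved that $f(x)=o(x)$, and Croot [3] placed $f(x)$ between $x/L(\sqrt2+o(1),x)$ and $x/L(1/6-o(1),x)$. Chen [2] replaced $1/6$ by $1/2$. De la Bretèche, Ford and Vandehey [1] then obtained the constants $1$ and $\sqrt3/2$. Their conjecture that
$$
f(x)=\frac{x}{L(1+o(1),x)} \tag{1}
$$
is proved in a recent preprint of Ho [7].

As for $F(x)$, the residue classes modulo $x$ show that $F(x)\ge x$. In 2003 Z.-W. Sun conjectured that equality always holds (see [8] and [9]). Equivalently, any $k\ge 2$ disjoint progressions should have $\gcd(q_i,q_j)\ge k$ for some $i\ne j$. This is known as the Disjoint Congruence Classes Conjecture. O'Bryant [8] verified it for $k\le20$, and Fornal and Y.-C. Sun [5] recently proved that
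$$
F(x)\ \ll\ x\exp\Big((2+o(1))\sqrt{\log x/\log\log x}\Big). \tag{2}
$$

We will disprove the conjecture, and show that it fails by at least the quantity in (1).

**Theorem 1.** *There is an explicit integer $d$ for which*
$$
F(d)\ \ge\ d+108169298 .
$$

**Theorem 2.** *There is an absolute constant $C$ such that, for every large integer $x$, some $x$-admissible collection has all its moduli at most $Cx$ and has at least*
$$
x+\frac{x}{L(1+o(1),x)}
$$
*members.*

**Corollary 1.** *For every sufficiently large $k$ there are $k$ disjoint progressions whose moduli satisfy*
$$
\gcd(q_i,q_j)\le k-\frac{k}{L(1+o(1),k)}\qquad(i\ne j).
$$

**Corollary 2.** *Fix $B\ge C$, and let $F_B(x)$ be the largest size of an $x$-admissible collection with all moduli at most $Bx$. Then*
$$
F_B(x)\ =\ x+\frac{x}{L(1+o(1),x)} .
$$

To deduce Corollary 1, fix $\epsilon>0$ and put $x=\lceil k-k/L(1+\epsilon,k)\rceil$. Then $x\sim k$, so for large $k$ Theorem 2 gives
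$$
F(x)\ \ge\ x+\frac{x}{L(1+\epsilon/2,x)}\ \ge\ k .
$$
Any $k$ members of such a collection will do.

For Corollary 2 only the upper bound needs proof. A progression with modulus at most $x$ contains one of $1,\dots,x$, so an $x$-admissible collection has at most $x$ such members. The moduli exceeding $x$ must be distinct. Hence
$$
F_B(x)\le x+f(Bx),
$$
and (1) finishes the proof. This is the only place where we use [7]. The proofs of the two theorems need nothing deeper than the prime number theorem in a fixed arithmetic progression.

Theorem 2 and (2) together give $F(x)-x=x^{1+o(1)}$. In particular, no version of Sun's conjecture with a power-saving error term can hold. We do not know whether the upper bound in Corollary 2 remains true when the moduli are unrestricted. Nor do we know the least $k$ for which the conjecture fails; the integer $d$ in Theorem 1 is enormous.

## II. Proof of Theorem 1

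We begin with the $d$ residue classes modulo $d$. At the price of one progression each, we bring in a new modulus for every point of a nine-dimensional grid. We then make room for one extra progression for every axis-parallel line of the grid. This is a net gain, because the grid has more lines than points.

Let $r_1,\dots,r_9$ be the primes $3,5,7,\dots,29$, and let $p_1,\dots,p_9$ be the primes $2,3,5,\dots,23$. Thus $p_i<r_i$ for each $i$. Put
$$
K=r_1r_2\cdots r_9=3234846615,\qquad K_i=K/r_i .
$$
Call the integers $v=1,\dots,K$ *points*. For $1\le i\le9$ and $1\le y\le K_i$, call
$$
\Lambda(i,y)=\{v\ :\ 1\le v\le K,\ v\equiv y \pmod{K_i}\}
$$
a *line of direction $i$*. The lines of one direction partition the points. Two lines of different directions share at most one point, since $\operatorname{lcm}(K_i,K_{i'})=K$ for $i\ne i'$. The number of lines is
$$
K_1+\cdots+K_9=3343015913=K+108169298. \tag{3}
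$$

Now set
$$
W=K!,\qquad u_v=1+vW,\qquad E=W\prod_{v=1}^K u_v,\qquad e_v=E-u_v,\qquad d=KE .
$$
Then $u_v$ divides both $E$ and $e_v$, and $e_v/u_v\ge9$. Since $e_v\equiv-1\pmod W$, no prime up to $K$ divides $e_v$. For $v\ne v'$, the difference $e_v-e_{v'}=(v'-v)W$ has no prime factor exceeding $K$. Therefore the $e_v$ are pairwise coprime, and each is coprime to every prime up to $K$.

For each point $v$ consider the progression
$$
R_v=\{z\ :\ z\equiv v\pmod K,\ \ z\equiv0\pmod{u_v}\}.
$$
These are disjoint, and $R_v$ is a union of $E/u_v$ residue classes modulo $d$. It is also the disjoint union of the $E/u_v-1$ progressions
$$
S_{v,j}=\{z\ :\ z\equiv v\pmod K,\ \ z\equiv ju_v\pmod{e_v}\},\qquad 1\le j\le e_v/u_v,
$$
each of modulus $Ke_v<d$. So the $S_{v,j}$, together with the classes modulo $d$ lying outside every $R_v$, partition $\mathbb Z$ into exactly $d-K$ progressions, all with modulus at most $d$.

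We change this partition in two ways.

**A.** For each point $v$ and each $i\le9$, let $\Lambda(i,y)$ be the line of direction $i$ through $v$. Replace $S_{v,i}$ by its subset
$$
S'_{v,i}=\{z\in S_{v,i}\ :\ z\equiv y\pmod{p_iK_i}\}.
$$
We have $\gcd(Ke_v,p_iK_i)=K_i$ and $v\equiv y\pmod{K_i}$. So $S'_{v,i}$ is a non-empty progression, of modulus $p_iKe_v$.

**B.** For each line $\Lambda(i,y)$, add the progression
$$
V_{i,y}=\{z\ :\ z\equiv y+K_i\pmod{p_iK_i},\ \ z\equiv iu_v\pmod{e_v}\text{ for all }v\in\Lambda(i,y)\}.
$$
The moduli in this definition are pairwise coprime. So $V_{i,y}$ is a non-empty progression, of modulus $p_iK_i\prod_{v\in\Lambda(i,y)}e_v$.

By (3), we now have $d+108169298$ progressions.

To see that they are disjoint, take $z\in V_{i,y}$, and let $v$ be the point congruent to $z$ modulo $K$. Then $v\in\Lambda(i,y)$, and so $z\in S_{v,i}$. But $z\not\equiv y\pmod{p_iK_i}$, so $z\notin S'_{v,i}$. Thus $z$ lies in the part of $S_{v,i}$ that was vacated in A, and it belongs to none of the progressions present before step B. Moreover, $z$ determines $v$ and $i$, and hence $y$. So $z$ belongs to no other progression added in B.

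It remains to bound the greatest common divisors. Only the progressions in A and B can have moduli exceeding $d$, so we need only compare these with one another.

Two different progressions $S'_{v,i}$ and $S'_{v',i'}$ have moduli with greatest common divisor $Ke_v<d$ if $v=v'$, because then $p_i\ne p_{i'}$. If $v\ne v'$, the greatest common divisor is at most $23K<d$.

Finally, compare the modulus of $V_{i,y}$ with that of any other progression from A or B. At most one of the factors $e_v$ occurs in both, since two lines share at most one point. The greatest common divisor is therefore at most
$$
p_iK_i\max_v e_v\ <\ r_iK_iE\ =\ d .
$$
The collection is $d$-admissible, and Theorem 1 is proved. ∎

## III. Proof of Theorem 2

Fix the integer $d$ and the collection $\mathcal G$ from Section II, and let $m$ be the largest modulus in $\mathcal G$. We use only that $\mathcal G$ is $d$-admissible and has at least $d+2$ members. Our aim is to plant many scaled copies of $\mathcal G$, each with a different scale factor.

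Let $x$ be a large integer. We will work with partitions of $\mathbb Z$ into finitely many progressions, which we call *cells*. The *capacity* of a cell of modulus $Q$ is $\lfloor x/Q\rfloor$. The *loss* of a partition is $x$ minus the sum of the capacities of its cells, so the partition with one cell has loss $0$.

To *split a cell by $g$* is to replace it by the $g$ progressions of modulus $Qg$ that it contains. This raises the loss by the remainder of the capacity on division by $g$. In particular, it raises the loss by less than $g$, and leaves it unchanged when $g$ divides the capacity.

We need four lemmas. The first converts a suitable partition into an admissible collection.

**Lemma 1.** *Suppose that a partition has loss $\Delta$, and that $R$ of its cells, with moduli $Q_1,\dots,Q_R$ and capacities $t_1,\dots,t_R$, satisfy the following conditions.*

*(i) $t_i\equiv1\pmod d$ and $t_i\ge2m^2$ for each $i$.*

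*(ii) The integers $n_i=Q_i(t_i-1)$ are distinct.*

*Then there is an $x$-admissible collection of at least $x-\Delta+R$ progressions, with all moduli at most $mx$.*

*Proof of Lemma 1.* Discard the cells of capacity $0$. Split every remaining cell, other than the $R$ special ones, by its capacity. The resulting progressions have moduli at most $x$.

Split the $i$th special cell by $t_i-1$, obtaining progressions of modulus $n_i\le x$. By (i), $n_i/d$ is a multiple of $Q_i$. Hence some $d$ of these progressions make up a single class $a\pmod{n_i/d}$. Replace those $d$ progressions by the image of $\mathcal G$ under $z\mapsto a+(n_i/d)z$. The cell now holds at least $t_i+1$ disjoint progressions. Altogether we have at least $x-\Delta+R$ progressions, with moduli at most $mx$.

Only planted progressions can have moduli exceeding $x$. For two in the same cell, the greatest common divisor of the moduli is at most $(n_i/d)\,d\le x$. To treat different cells, note that
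$$
0\le x-n_i<2Q_i\le 2x/t_i\le x/m^2 .
$$
By (ii), it follows that $\gcd(n_i,n_j)\le|n_i-n_j|<x/m^2$ for $i\ne j$. So two moduli planted in the $i$th and $j$th cells have greatest common divisor at most $m^2\gcd(n_i,n_j)<x$. ∎

The second lemma will let us reach a prescribed capacity while losing very little. The use of polynomial identities to find smooth numbers in short intervals goes back to Friedlander and Lagarias [6].

**Lemma 2.** *Let $A$ be a sufficiently large integer, and put $w=2^A$. There is a positive integer $Z_0=Z_0(A)$ with the following property. For each real $z\in[Z_0,2Z_0)$ there is a product $Z$ of at most $2w^2$ integers from $[w,w+A]$, repetitions allowed, such that*
$$
1\le z/Z<\exp(A!/w^A).
$$

*Proof of Lemma 2.* For $1\le j\le A$, the integral formula for a $j$th finite difference gives
$$
\lambda_j:=\sum_{i=0}^j(-1)^{i+1}\binom ji\log(w+i)
=(j-1)!\int_{[0,1]^j}\frac{d\xi_1\cdots d\xi_j}{(w+\xi_1+\cdots+\xi_j)^j}.
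$$
The sum shows that $\lambda_j=\log(\alpha_j/\beta_j)$, where $\alpha_j$ and $\beta_j$ are each products of $2^{j-1}$ integers from $[w,w+A]$. Since $(1+A/w)^A\le2$ for large $A$, the integral shows that
$$
\frac{(j-1)!}{2w^j}\le\lambda_j\le\frac{(j-1)!}{w^j}.
$$
With $\lambda_0=1$, we therefore have $\lambda_{j-1}/\lambda_j\le2w$ for $1\le j\le A$.

Put $Z_0=\prod_{j=1}^A\beta_j^{2w}$. Then $0\le\log(z/Z_0)<\lambda_0$. Dividing with remainder by $\lambda_1,\dots,\lambda_A$ in turn, we obtain
$$
\log(z/Z_0)=h_1\lambda_1+\cdots+h_A\lambda_A+\rho,
$$
with integers $0\le h_j\le2w$ and with $0\le\rho<\lambda_A$. Take
$$
Z=\prod_{j=1}^A\alpha_j^{h_j}\beta_j^{2w-h_j}.
$$
Then $z/Z=e^\rho$, and $Z$ is a product of $2w\sum_{j\le A}2^{j-1}<2w^2$ integers from $[w,w+A]$. ∎

We now fix $A$, large in terms of $d$ and $m$, and keep the notation $w=2^A$. The product $w(w+1)\cdots(w+A)$ has at most $(A+1)^2$ distinct prime factors. On the other hand, there are $\gg_d A^3/\log A$ primes up to $A^3$ that are congruent to $1$ modulo $d$. So we can choose $8A+1$ distinct primes
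$$
s_0,\ s_1,s_1',\ \dots,\ s_{4A},s_{4A}'\ \le\ A^3,
$$
all congruent to $1$ modulo $d$, and none dividing $w(w+1)\cdots(w+A)$. In particular they are odd. Let $D$ be their product. Then $\log D=O(A\log A)$, whereas $\log(A!/w^A)\sim-A^2\log2$. We may therefore suppose that
$$
\exp(A!/w^A)<1+1/D,\qquad A^3<w,\qquad w^4\ge2m^2. \tag{4}
$$
Put $X_0=DZ_0$. None of these quantities depends on $x$, and from now on implied constants may depend on them.

**Lemma 3.** *Suppose that a cell has modulus $N$, with $X_0\le x/N<2X_0$. It can be subdivided, raising the loss by at most $4w^3$, so that $w^4$ of the new cells have moduli $NZS$ and capacities $D/S\ge w^4$. Here $Z$ is a product of integers from $[w,w+A]$ and is the same for all these cells, while $S$ runs through $w^4$ distinct divisors of $D$.*

*Proof of Lemma 3.* Apply Lemma 2 with $z=x/(ND)$. Split by the factors of $Z$ one after another, each time continuing with just one of the new cells. This raises the loss by at most $2w^2\cdot2w=4w^3$, and ends with a cell of modulus $NZ$. By (4),
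$$
D\le \frac{x}{NZ}=\frac{Dz}{Z}<D+1,
$$
so this cell has capacity exactly $D$.

Split it by $s_0$. Then, for $i=1,\dots,4A$, take two cells from each splitting made in the previous round, and split one by $s_i$ and the other by $s_i'$. The last round consists of $2^{4A}=w^4$ splittings, and we take one cell from each.

The moduli of these cells are $NZS$, where $S$ runs through the products $s_0\sigma_1\cdots\sigma_{4A}$ with $\sigma_i\in\{s_i,s_i'\}$. Every one of these splittings was by a divisor of the current capacity, so there was no further loss. Each final capacity $D/S$ is a product of $4A$ primes, and so is at least $w^4$. ∎

The last lemma supplies many cells to which Lemma 3 applies. Its construction, in which the residue modulo one prime selects the next prime, is that of Erdős and Szemerédi [4] and Croot [3], and at first our primes grow at essentially the rate found in [1]. We add a final stretch in which the primes decrease to a bounded size. This keeps the loss proportional to the number of cells produced.

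**Lemma 4.** *For large $x$ there is an integer $M\ge x/L(1+o(1),x)$, and a partition of loss at most $21w^2M$, in which $M$ cells have moduli $N$ satisfying $X_0\le x/N<2X_0$. The odd parts of these $M$ moduli are distinct, and all their prime factors exceed $2w^2$.*

*Proof of Lemma 4.* We will use distinct powers of two $y_1,\dots,y_r\ge2w^2$ and positive integers $\nu_1,\dots,\nu_r$. Writing
$$
X_j=X_0\prod_{i\le j}(2y_i),\qquad M=\nu_1\cdots\nu_r,
$$
we require four properties:

1. $\nu_j\le y_j/(2\log y_j)$ for $1\le j\le r$.
2. $\nu_{j-1}\le y_j$ for $2\le j\le r$.
3. $\sum_{j=1}^r y_j/(\nu_1\cdots\nu_{j-1})\le5w^2$.
4. $2\nu_rX_r\le x$ and $x/M\le L(1+o(1),x)$.

We first build the partition from these properties, and choose the numbers afterwards.

Since $w$ is large, Property 1 and the prime number theorem give a set $\mathcal P_j$ of $\nu_j$ primes in $(y_j,2y_j]$. These sets are disjoint. For $j=r,r-1,\dots,0$ we will select certain cells, said to be of *level $j$*, whose moduli $N$ satisfy $X_j\le x/N<2X_j$. When $j\ge1$, each of them will carry a label from $\mathcal P_j$.

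Choose $h$ with $X_r\le x/2^h<2X_r$, and split $\mathbb Z$ by $2^h$. By Property 4, $2^h\ge\nu_r$. Select $\nu_r$ of the new cells to be those of level $r$, and label them with the different primes of $\mathcal P_r$.

Now let a cell of level $j\ge1$ have modulus $N$ and label $p$. Since $y_j<p\le2y_j$, we have
$$
X_{j-1}\le \frac{x}{Np}<4X_{j-1}.
$$
Split the cell by $p$ or by $2p$, whichever makes the new modulus $N'$ satisfy $X_{j-1}\le x/N'<2X_{j-1}$. If $j\ge2$, select $\nu_{j-1}$ of the new cells for level $j-1$, and label them with the different primes of $\mathcal P_{j-1}$. There are enough cells for this by Property 2. If $j=1$, select one new cell for level $0$.

The cells of level $0$ correspond bijectively to the elements of $\mathcal P_1\times\cdots\times\mathcal P_r$. The odd part of the modulus of such a cell is the product of the corresponding $r$ primes. So there are $M$ of these cells, and their odd parts are as claimed.

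For $j\geq 1$ there are $M/(\nu_1\cdots\nu_{j-1})$ cells of level $j$, and splitting one of them raises the loss by less than $4y_j$. The very first splitting raised the loss by less than
$$
2^h\le x/X_r\le x/M\le M,
$$
where we used Properties 1 and 4. By Property 3, the total loss is at most $M+20w^2M\le21w^2M$.

It remains to choose the $y_j$ and $\nu_j$. Put
$$
T=\log_2x,\qquad J=\lfloor T^{1/3}\rfloor,\qquad
\ell=\lceil\log_2(\sqrt T\log T)\rceil,\qquad
H=\lfloor\sqrt{2T/\ell}-T^{2/5}\rfloor,
$$
where $\log_2$ is the logarithm to base $2$, and let $r=J+H$. With an integer $b$ still to be chosen, define
$$
\begin{aligned}
y_j&=2^jw^2, & \nu_j&=\lfloor y_j/(2\log y_j)\rfloor && (1\le j\le J),\\
y_j&=2^{\,b+(r-j+1)\ell}, & \nu_j&=y_j/2^{\ell} && (J<j\le r).
\end{aligned}
$$
Then $\nu_r=2^b$, and
$$
\log_2(2\nu_rX_r)=(H+1)b+\tfrac12\ell H^2+O(T^{2/3}),
$$
with the error term independent of $b$. Let $b$ be the largest integer for which $2\nu_rX_r\le x$. Since $T-\frac12\ell H^2\sim\ell HT^{2/5}$, we have $b\sim\ell T^{2/5}$. By the maximality of $b$,
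$$
x<2^{H+2}\nu_rX_r. \tag{5}
$$
We also note that $\ell\sim\frac12\log_2T$, and therefore
$$
H\ell\sim\sqrt{T\log_2T}. \tag{6}
$$

For large $x$ we have $b>J+2A$, so the $y_j$ are distinct powers of two, all at least $2w^2$.

Property 1 holds by definition when $j\le J$. When $j>J$ it holds because, by (6),
$$
2\log y_j\le2(b+H\ell)=O(\sqrt{T\log T})=o(2^\ell).
$$

Property 2 holds because $y_1<\cdots<y_{J+1}$, while $\nu_{j-1}=y_j$ for $j>J+1$.

For Property 3, observe that $\nu_j\ge\sqrt{y_j}\ge\max(4,2^{j/2})$ when $j\le J$. The terms with $j\le J$ therefore contribute at most
$$
\sum_{j\ge1}\frac{2^jw^2}{4^{j-1}}=4w^2 .
$$
Each of the other $H$ terms is at most $2^{\,b+H\ell-J^2/4}$. Since $J^2\sim T^{2/3}$, together they contribute $o(1)$.

Finally, (5) gives
$$
\begin{aligned}
\log_2(x/M)&\le H+2+b+\log_2X_0+\sum_{j=1}^r\log_2(2y_j/\nu_j)\\
&=H+b+O(J\log J)+H(\ell+1)\\
&=(1+o(1))H\ell .
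\end{aligned}
$$
By (6), this says that $\log(x/M)\le(1+o(1))\sqrt{\log x\log\log x}$. So Property 4 holds as well. ∎

We can now prove Theorem 2. Take the partition from Lemma 4, and apply Lemma 3 to each of its $M$ distinguished cells. The resulting partition has loss
$$
\Delta\le(21w^2+4w^3)M\le(w^4-1)M,
$$
and it contains $R=w^4M$ cells with moduli $NZS$ and capacities $D/S$. We check the two conditions of Lemma 1 for these cells.

Each capacity $D/S$ is a product of primes congruent to $1$ modulo $d$, and by (4) it is at least $w^4\ge2m^2$. This gives (i).

For (ii), we must recover a cell from the integer
$$
n=NZS\,(D/S-1)=NZ\,(D-S).
$$
The prime factors of $D$ are odd and less than $w$, so they do not divide $N$. By their choice, they do not divide $Z$ either. Hence
$$
\gcd(n,D)=\gcd(D-S,D)=S .
$$
Thus $n$ determines $S$, and then also $NZ=n/(D-S)$. Every prime factor of $Z$ is at most $w+A$, while every odd prime factor of $N$ exceeds $2w^2$. So $NZ$ determines the odd part of $N$. By Lemma 4, this identifies the distinguished cell that was subdivided, and $S$ identifies our cell within it. This gives (ii).

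Lemma 1 now yields an $x$-admissible collection, with all moduli at most $mx$, whose size is at least
$$
x-\Delta+R\ \ge\ x+M\ \ge\ x+\frac{x}{L(1+o(1),x)} .
$$
This proves Theorem 2, with $C=m$. ∎

## References

[1] R. de la Bretèche, K. Ford and J. Vandehey, *On non-intersecting arithmetic progressions*, Acta Arith. 157 (2013), 381–392.

[2] Y.-G. Chen, *On disjoint arithmetic progressions*, Acta Arith. 118 (2005), 143–148.

[3] E. S. Croot III, *On non-intersecting arithmetic progressions*, Acta Arith. 110 (2003), 233–238.

[4] P. Erdős and E. Szemerédi, *On a problem of P. Erdős and S. Stein*, Acta Arith. 15 (1968), 85–90.

[5] J. Fornal and Y.-C. Sun, *On the problem of large gcd for disjoint residue classes*, arXiv:2607.24655 (2026).

[6] J. B. Friedlander and J. C. Lagarias, *On the distribution in short intervals of integers having no large prime factor*, J. Number Theory 25 (1987), 249–273.

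[7] B. S. Ho, preprint (2026) solving Erdős Problem 202; see the account in [5, Section 1].

[8] K. O'Bryant, *On Z.-W. Sun's disjoint congruence classes conjecture*, in Combinatorial Number Theory, de Gruyter, Berlin, 2007; arXiv:math/0604347.

[9] Z.-W. Sun, *Finite covers of groups by cosets or subgroups*, Internat. J. Math. 17 (2006), 1047–1064.
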